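# A short proof that the definitions of Morse quasiflats agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Kleiner and Stadler showed that five higher dimensional versions of the Morse property agree in proper metric spaces with coning inequalities. We give a shorter proof, under the same hypotheses and with the same uniformity. Its main step compares two cubical approximations of one chain, taken at two distances from the quasiflat.

## 1. Introduction

### 1.1. Background and overview

A Morse quasigeodesic can be recognized by its stability, by superlinear divergence, or by sublinear contraction of the nearest point projection [DMS, ACGH]. In higher dimensions, integral currents take the place of paths. Kleiner and Lang [KL] developed this viewpoint for quasiflats of top rank; see also [GL]. Huang, Kleiner and Stadler [HKS1] treated quasiflats of any dimension. They formulated five conditions and proved them equivalent, and went on to a structure theory in [HKS2].

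We reprove this equivalence in three steps.

1. We deform cycles onto the quasiflat by an induction on the coordinates.
2. We test the conditions on a single kind of chain, a *detour* around a cube.
3. We show that the absence of large detours gives a neck inequality, from which the remaining conditions follow quickly.

### 1.2. Relations between the five conditions

Throughout, $X$ is a proper metric space, $n\ge1$, and $\Phi:\mathbb R^n\to X$ is an $(L,A)$-quasi-isometric embedding with image $Q$.

**Definition 1.1.** The space $X$ satisfies $(\mathrm{CI}_m)$ if there is $c_0$ such that each integral cycle $S$ of dimension at most $m$ with bounded support bounds a chain $T$ with
$$\mathbf M(T)\le c_0\operatorname{diam}(\operatorname{spt}S)\,\mathbf M(S).$$
It satisfies $(\mathrm{SCI}_m)$ if one can also achieve $\operatorname{diam}(\operatorname{spt}T)\le c_1\operatorname{diam}(\operatorname{spt}S)$ for a fixed $c_1$.

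**Theorem 1.2** ([HKS1, Theorems 1.11 and 9.5]). *Consider these properties of $Q$, defined in Section 5.1:*

1. *$(\mu,b)$-rigidity;*
2. *super-Euclidean divergence;*
3. *the cycle contracting property;*
4. *the coarse neck property;*
5. *the coarse piece property.*

*(a) Under $(\mathrm{CI}_{n-1})$, properties (1) and (2) are equivalent.*

*(b) Under $(\mathrm{SCI}_{n-1})$, properties (1)–(4) are equivalent.*

*(c) Under $(\mathrm{SCI}_{n})$, properties (1)–(5) are equivalent.*

*In each implication, the parameters of the conclusion depend only on those of the hypothesis, on $n,L,A$, and on the coning constants.*

In [HKS1] this theorem is combined with separate arguments to obtain criteria in asymptotic cones. We do not revisit those arguments.

### 1.3. Relation to earlier work

We use the basic theory of metric currents [AK, L] and the standard density bound for minimal fillings, which rests on Wenger's isoperimetric inequality [W]. No result of [HKS1] is assumed, but several ideas come from there:

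- selecting a thin level by a pigeonhole argument;
- cutting off a part of small mass and closing the hole with a minimal filling;
- using small support at a low level to control mass at a higher level;
- the competitor in Lemma 7.1, and the outlines of Lemmas 7.2 and 7.3.

The chain map of Section 4.1 is from [KL]. Proposition 4.4 is a form of the homology retract theorem of [HKS1], and a relative of the deformation theorems in [FF, BWY]. The new parts are its proof, the reduction to detours, and the direct proof of the neck inequality.

### 1.4. Structure of the paper

Section 2 explains the idea, and Section 3 recalls facts about currents. Section 4 contains the deformation. Section 5 states the five conditions and proves (a). Section 6 proves the neck inequality, and Section 7 deduces (b) and (c).

## 2. Discussion of the proof

The hard implication in [HKS1] leads from rigidity to cycle contraction. It analyzes a solution of a relative Plateau problem through a monotonicity formula, a diameter bound for slices, a bound on their Minkowski content, and a diagonal compactness argument. The neck property is then a corollary.

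We prove the neck property first, and need none of these four ingredients. Let $\tau$ be a chain that stays at distance at least $t$ from $Q$, with boundary at distance about $t$. Push $\partial\tau$ to $Q$ through a chain $H$, so that it becomes the boundary of a sum $\nu$ of cubes of size about $t$. We must show $\mathbf M(\nu)\lesssim\mathbf M(H)$.

If there are no large detours, $H$ has a definite amount of mass near the center of each cube of $\nu$. This bounds the number of cubes, but not their multiplicities. So we repeat the construction at a much lower level where the slice is thin. This gives a chain $\nu'$ whose entire support has less than half the volume of one cube of $\nu$. Hence $\mathbf M(\nu)\le2\mathbf M(\nu-\nu')$, whatever the multiplicities are. Up to a small error, $\nu-\nu'$ is the projection of a part of $H$.

The second saving is in the construction of $H$. In [HKS1] it uses a stratification of the cycle by iterated slices, followed by two inductions over skeleta. We instead cut along one coordinate at a time in a mapping cone, as in a Mayer–Vietoris argument. No compatibility between slices is needed, and neither is the Federer–Fleming theorem.

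## 3. Preliminaries

From now on $X$ satisfies $(\mathrm{CI}_{n-1})$. Balls $B_p(r)$ and neighborhoods $N_r(Y)$ are closed, and $d_Y$ is the distance to $Y$.

An *$m$-chain* is an element of the group $\mathbf I_m(X)$ of integral currents of [AK]. The chains with compact support form $\mathbf I_{m,c}(X)$. A *cycle* has zero boundary, and total weight zero if $m=0$. We write $\operatorname{Fill}(S)$ for the infimal mass of a chain with boundary $S$.

Let $T$ be a chain and $f$ a Lipschitz function. Almost every $t$ is *regular*, meaning that $T\llcorner\{f\le t\}$ is a chain. The slice
$$\langle T,f,t\rangle=\partial(T\llcorner\{f\le t\})-(\partial T)\llcorner\{f\le t\}$$
is supported in $\operatorname{spt}T\cap\{f=t\}$, and
$$\int_u^v\mathbf M(\langle T,f,t\rangle)\,dt\le\operatorname{Lip}(f)\,\|T\|(\{u<f<v\}).\tag{3.1}$$

An $n$-chain in $\mathbb R^n$ is given by an integer valued multiplicity function, which is locally constant off the support of the boundary. In particular, such a chain is determined by its boundary.

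**Theorem 3.2** (Minimal fillings). *Let $1\le m\le n$ and let $S$ bound an $m$-chain. Then $S$ has a filling of least mass. Every such filling $F$ satisfies*
$$\|F\|(B_q(r))\ge\kappa r^m\quad\text{for }q\in\operatorname{spt}F\text{ and }0<r<d(q,\operatorname{spt}S),$$
*where $\kappa=\kappa(n,c_0)>0$. Thus $F$ lies within distance $(\mathbf M(F)/\kappa)^{1/m}$ of $\operatorname{spt}S$.*

This is standard; see [KL, Theorem 2.4] and [GL, Section 2]. Existence follows from weak compactness [L, Theorem 8.10] and lower semicontinuity of mass. For the density bound, put $g(r)=\|F\|(B_q(r))$. If $m\ge2$, then $(m-1)$-cycles satisfy $\operatorname{Fill}\le\gamma\mathbf M^{m/(m-1)}$ by [W, Theorem 1.2], so minimality and (3.1) give $g\le\gamma(g')^{m/(m-1)}$. If $m=1$, minimality makes the slices nonzero, so $g'\ge1$. Integration gives the bound.

**Lemma 3.3** (Thin levels). *For $T\in\mathbf I_n(X)$, $r>0$ and $0<\eta<1$, there is a regular $t\in(\eta r,r)$ with*
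$$t\,\mathbf M(\langle T,d_Q,t\rangle)\le\frac{\mathbf M(T)}{\log(1/\eta)}.$$

*Proof.* Otherwise, dividing by $t$ and integrating contradicts (3.1). ∎

## 4. Cycles near a quasiflat

### 4.1. The cubulation and the projection

As in [HKS1], we take $A>0$ and cubulate $\mathbb R^n$ at scale $2LA$. We choose the origin and a common unit of length for $X$ and $\mathbb R^n$ so that the vertex set is $\mathbb Z^n$. For a positive integer $s$, a chain is *$s$-cubical* if it is a finite integer combination of cells of the cubulation with vertex set $s\mathbb Z^n$. *Cubical* means $1$-cubical. Every $s$-cubical $(n-1)$-cycle bounds a unique $s$-cubical $n$-chain.

Fix a chain map $\iota$ from cubical chains to $\mathbf I_{*,c}(X)$ which agrees with $\Phi$ on vertices and satisfies, for some $a_0\ge1$ and every unit cell $C$,
$$\mathbf M(\iota C)\le a_0,\qquad\operatorname{spt}\iota C\subset N_{a_0}(\Phi(C)).\tag{4.1}$$
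One obtains such a map by letting $\iota C$ be a minimal filling of $\iota\partial C$, by induction on dimension.

Since $\Phi$ is $2L$-bilipschitz on $\mathbb Z^n$, McShane's theorem gives a $\lambda$-Lipschitz map $\pi=(\pi_1,\dots,\pi_n):X\to\mathbb R^n$ with $\pi\circ\Phi=\mathrm{id}$ on $\mathbb Z^n$.

A constant is *structural* if it depends only on $n$, $L$, the coning constants, $a_0$ and $\lambda$. The constructions above bound the last two in terms of the others. The symbol $\lesssim$ hides a structural factor. Comparison with nearby points of $\Phi(\mathbb Z^n)$ gives
$$|\pi\Phi(x)-x|\lesssim1,\qquad d(q,q')\lesssim|\pi(q)-\pi(q')|+d_Q(q)+d_Q(q')+1.\tag{4.2}$$

Define a chain homotopy $h$ on cells of dimension less than $n$ as follows. It vanishes on vertices, and $hC$ is the cone from a vertex of $C$ over the cycle $\pi_\#\iota C-C-h\partial C$. By induction, there is a structural $b_0$ such that
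$$\partial hP+h\partial P=\pi_\#\iota P-P,\qquad\mathbf M(hP)\lesssim\mathbf M(P),\qquad\operatorname{spt}hP\subset N_{b_0}(\operatorname{spt}P).$$

**Lemma 4.3.** *Let $\nu$ be a cubical $n$-chain and let $\partial T=\iota\partial\nu$. Then*
$$\pi_\#T=\nu+h\partial\nu,\qquad\text{and so}\qquad\mathbf M(\nu)\lesssim\mathbf M(T)+\mathbf M(\partial\nu).$$
*If $\nu$ is $s$-cubical and $s$ exceeds a structural constant, then $\mathbf M(\nu)\lesssim\mathbf M(T)$.*

*Proof.* The two sides of the identity have the same boundary. For the last assertion use $\mathbf M(\partial\nu)\le2n\,\mathbf M(\nu)/s$. ∎

### 4.2. Deformation onto the quasiflat

**Proposition 4.4.** *Assume $(\mathrm{SCI}_m)$. Let $s$ be a positive integer and $S$ an $m$-cycle in $N_{4s}(Q)$. Then $S=\iota P+\partial H$, where $P$ is an $s$-cubical cycle,*
$$\mathbf M(H)+s\,\mathbf M(P)\lesssim s\,\mathbf M(S),$$
*and $\operatorname{spt}H\cup\Phi(\operatorname{spt}P)$ lies within distance $\lesssim s$ of $\operatorname{spt}S$.*

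*Proof.* A *$j$-pair* $c=(T,P)$ consists of a $j$-chain $T$ in $X$ and an $s$-cubical $(j-1)$-chain $P$. Chains of negative dimension are zero. Put
$$\partial c=(\partial T-\iota P,\,-\partial P),\qquad|c|=\mathbf M(T)+s\,\mathbf M(P),\qquad\operatorname{spt}c=\operatorname{spt}T\cup\Phi(\operatorname{spt}P).$$
Then $\partial\partial c=0$ and $\operatorname{spt}\partial c\subset N_{a_0}(\operatorname{spt}c)$. We prove the following for all $\Lambda$, by induction on $k=0,\dots,n$. The implied constants may also depend on $\Lambda$.

**Claim.** Let $c$ be a $j$-pair with $j\le m$ and $\partial c=0$. Suppose that on $\operatorname{spt}c$ we have $d_Q\le\Lambda s$, and each of $\pi_{k+1},\dots,\pi_n$ varies by at most $\Lambda s$. Then $c=\partial e$, where $|e|\lesssim s|c|$ and $\operatorname{spt}e$ lies within distance $\lesssim s$ of $\operatorname{spt}c$.

The proposition is the case $k=n$, $c=(S,0)$, with $e=(H,-P)$.

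*The case $k=0$.* By (4.2), $\operatorname{spt}c$ has diameter $\lesssim s$. Choose a cube $\Gamma$ of side $\lesssim s$ which is a union of $s$-cells and contains $\pi(\operatorname{spt}c)\cup\operatorname{spt}P$.

If $j\ge1$, then $P$ is a cycle; for $j=1$ this follows from $\iota P=\partial T$. The complex $\Gamma$ is contractible and has boundedly many cells. A chain contraction therefore gives an $s$-cubical chain $W$ in $\Gamma$ with $\partial W=P$ and $\mathbf M(W)\lesssim s\,\mathbf M(P)$. If $j=0$, let $W$ be a vertex of $\Gamma$ multiplied by the total weight of $T$.

In either case $T-\iota W$ is a cycle of mass $\lesssim|c|$ within distance $\lesssim s$ of $\operatorname{spt}c$. Fill it by a chain $H$ from $(\mathrm{SCI}_m)$, and take $e=(H,-W)$.

*From $k-1$ to $k$.* By (3.1) there are regular values $t_i\in(is,(i+1)s)$, $i\in\mathbb Z$, with
$$\sum_i\mathbf M(\langle T,\pi_k,t_i\rangle)\le\lambda\,\mathbf M(T)/s.$$
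Let $P_i$ be the part of $P$ formed by the cells contained in $\{x_k\le is\}$, and put $c_i=(T\llcorner\{\pi_k\le t_i\},P_i)$. Then
$$\partial c_i=\bigl(\langle T,\pi_k,t_i\rangle+(\iota P)\llcorner\{\pi_k\le t_i\}-\iota P_i,\ -\partial P_i\bigr).$$

By (4.1) and (4.2), only cells of $P$ within distance $\lesssim s$ of the hyperplane $\{x_k=is\}$ contribute to $(\iota P)\llcorner\{\pi_k\le t_i\}-\iota P_i$. The chain $\partial P_i=-\partial(P-P_i)$ lies in that hyperplane, so only cells meeting the hyperplane contribute to it. Each cell thus contributes for boundedly many $i$. It follows that
$$\sum_i|\partial c_i|\lesssim|c|/s,\qquad|\pi_k-is|\lesssim s\ \text{ on }\operatorname{spt}\partial c_i.$$

The induction hypothesis gives $\partial c_i=\partial e_i$ with $\sum_i|e_i|\lesssim|c|$, where we take $e_i=0$ if $j=0$. The pairs
$$z_i=(c_{i+1}-e_{i+1})-(c_i-e_i)$$
satisfy $\partial z_i=0$, $\sum_i|z_i|\lesssim|c|$ and $\sum_iz_i=c$. Moreover $\operatorname{spt}z_i$ is within distance $\lesssim s$ of $\operatorname{spt}c$, and $|\pi_k-is|\lesssim s$ there. A second use of the induction hypothesis gives $z_i=\partial f_i$, and $e=\sum_if_i$ is as required.

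If $T$ has compact support, these sums are finite. In general the series and their boundaries converge absolutely in mass, and only finitely many terms have a nonzero cubical part. ∎

The next notion from [HKS1] enters the definition of cycle contraction.

**Definition 4.5.** The quasiflat $Q$ is an *$A_1$-homology retract* if, for $r>A_1$, every $(n-1)$-cycle $S$ in $N_r(Q)$ can be written as $\iota P+\partial H$ with $P$ cubical and

- $\operatorname{spt}\iota P\subset N_{A_1}(Q)$ and $\mathbf M(H)\le A_1r\,\mathbf M(S)$;
- $\operatorname{spt}H\subset N_{A_1r}(\operatorname{spt}S)$ and $\operatorname{spt}P\subset N_{A_1}(\pi(\operatorname{spt}S))$;
- $\mathbf M(P)$, $\mathbf M(\iota P)$ and $\operatorname{Fill}(P-\pi_\#S)$ are at most $A_1\mathbf M(S)$.

We will use only the first item, which is immediate from Proposition 4.4. For completeness we check all three.

**Corollary 4.6.** *Under $(\mathrm{SCI}_{n-1})$, $Q$ is an $A_1$-homology retract for a structural $A_1$.*

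*Proof.* Let $r\ge1$. Proposition 4.4 with $s=\lceil r\rceil$ gives $S=\iota P'+\partial H'$. Applied to the identity map of $\mathbb R^n$ with $s=1$, it gives $\pi_\#S=P+\partial G$.

The chain $\nu=G-hP'-\pi_\#H'$ has boundary $P'-P$, so it is cubical. It has mass $\lesssim r\,\mathbf M(S)$ and lies within distance $\lesssim r$ of $\pi(\operatorname{spt}S)$. By (4.1) and (4.2), the chains $P$ and $H=H'+\iota\nu$ satisfy all three items. ∎

## 5. Morse quasiflats and detours

### 5.1. The five conditions

These definitions are those of [HKS1]. In the first two, $\nu$ is a cubical $n$-chain, $\tau\in\mathbf I_{n,c}(X)$ satisfies $\partial\tau=\iota\partial\nu$, and $x\in\mathbb R^n$ and $r>0$ are arbitrary.

**Definition 5.1.** $Q$ is *$(\mu,b)$-rigid* if for each $M>0$ there is a function $\mu_M(r)=o(r)$ with the following property. Suppose that
$$\operatorname{spt}\partial\nu\subset B_x(r),\quad\mathbf M(\partial\nu)\le Mr^{n-1},\quad\operatorname{spt}\tau\subset B_{\Phi(x)}(Mr),\quad\mathbf M(\tau)\le Mr^n.$$
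Then $d(\Phi(y),\operatorname{spt}\tau)\le\mu_M(r)$ for all $y\in\operatorname{spt}\nu$ with $d(y,\operatorname{spt}\partial\nu)>b$.

**Definition 5.2.** $Q$ has *super-Euclidean divergence* if for each $D>1$ there is a function $\delta_D(r)\to\infty$ with the following property. Suppose that $\partial\nu$ misses $B_x(r)$ and is homologically nontrivial in its complement, that is, $x\in\operatorname{spt}\nu$. Suppose also that $\mathbf M(\partial\nu)\le Dr^{n-1}$ and that $\tau$ misses $B_{\Phi(x)}(r/(2LD))$. Then $\mathbf M(\tau)\ge\delta_D(r)r^n$.

**Definition 5.3.** Let $Q$ be an $A_1$-homology retract. For an $(n-1)$-cycle $\sigma$ put
$$m(\sigma)=\inf\{\mathbf M(\beta):\beta\in\mathbf I_n(X),\ \operatorname{spt}(\partial\beta-\sigma)\subset N_{A_1}(Q)\}.$$
Call $\alpha\in\mathbf I_{n,c}(X)$ *admissible* if $\mathbf M(\alpha)\le m(\sigma)$ and $\operatorname{spt}(\partial\alpha-\sigma)\subset N_{2A_1}(Q)$.

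$Q$ has the *cycle contracting property* if, for all $C,\rho,b_1,\epsilon>0$, the following holds for $R>\underline R(C,\rho,b_1,\epsilon)$. Let $\tau\in\mathbf I_{n,c}(X)$ and $\sigma=\partial\tau$ satisfy

- $\mathbf M(\tau)\le CR^n$ and $\operatorname{spt}\tau\subset N_{b_1R}(\operatorname{spt}\sigma)\setminus N_{\rho R}(Q)$;
- $\mathbf M(\sigma)\le CR^{n-1}$, $\operatorname{diam}(\operatorname{spt}\sigma)\le b_1R$ and $d(\operatorname{spt}\sigma,Q)\le b_1R$.

Then $\operatorname{Fill}(\partial\alpha-\sigma)\le\epsilon R\,\mathbf M(\sigma)$ for every admissible $\alpha$.

**Definition 5.4.** $Q$ has the *coarse neck property* if there is $C_0$ such that, for all $C,\rho,b_1,b_2>0$, the following holds for $R\ge\underline R(C,\rho,b_1,b_2)$. Let $d_Q(p)<b_2$, and let $\tau\in\mathbf I_n(X)$ and $\sigma=\partial\tau$ satisfy

- $\mathbf M(\tau)\le CR^n$ and $\operatorname{spt}\tau\subset B_p(b_1R)\setminus N_{\rho R}(Q)$;
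- $\mathbf M(\sigma)\le CR^{n-1}$ and $\operatorname{spt}\sigma\subset N_{2\rho R}(Q)$.

Then $\operatorname{Fill}(\sigma)\le C_0\rho R\,\mathbf M(\sigma)$.

**Definition 5.5.** $Q$ has the *coarse piece property* if there is $a\ge a_0$ such that, for all $\epsilon,b>0$ and $p\in X$, the following holds for $R\ge\underline R(\epsilon,b,d_Q(p))$. Let $T,T'\in\mathbf I_{n,c}(X)$ have the same boundary and masses at most $bR^n$, with $\operatorname{spt}T\subset B_p(bR)$ and $\operatorname{spt}T'\subset N_a(Q)$. Then $T=U+V$ with $\|T\|=\|U\|+\|V\|$ and
$$\operatorname{Fill}(\partial V)\le\epsilon R^n,\qquad\operatorname{Fill}(U+\omega-T')\le\epsilon R^{n+1},$$
where $\omega$ is a minimal filling of $\partial V$.

**Remark 5.6.** We have made explicit some conventions used in the proofs of [HKS1]. In Definition 5.1, distance to the boundary is measured to $\operatorname{spt}\partial\nu$. In Definition 5.5, the base point is arbitrary, $\omega$ is oriented so that $U+\omega-T'$ is a cycle, and $a$ is large enough to allow $T'=\iota\nu$. Lemma 7.3 will give the property for every $a>0$.

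### 5.2. Detours

A *block* of size $s\in\mathbb N$ is a cube $E=z+[0,s]^n$ with $z\in\mathbb Z^n$. We write $[E]$ for its fundamental chain and $y_E$ for its center, and put $p_E=\Phi(y_E)$. The *core* of $E$ is the ball $O_E=B_{p_E}(s/(4L))$.

Suppose $s$ exceeds a structural constant. Then distinct cubes of the $s$-cubulation have disjoint cores. By (4.1), $\iota C$ misses $O_E$ whenever the unit cell $C$ misses the interior of $E$. So $\iota\partial[E]$ misses $O_E$, and every cubical $n$-chain $\nu$ satisfies
$$\|\iota\nu\|(O_E)\le a_0\|\nu\|(E).\tag{5.7}$$

**Definition 5.8.** For $K\ge1$, a *$K$-detour* around $E$ is a chain $T$ such that $\partial T=k\,\iota\partial[E]$ for an integer $k$ with $1\le|k|\le K$, and
$$\mathbf M(T)\le Ks^n,\qquad\operatorname{spt}T\subset B_{p_E}(Ks)\setminus B_{p_E}(s/K).$$

We add one condition to the list in Theorem 1.2.

> **(0)** For each $K$, the blocks that admit a $K$-detour have bounded size.

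Below, "large" always refers to a threshold that depends only on structural constants, on the constants already fixed in the argument, and on the parameters of the condition being assumed.

**Lemma 5.9.** *Each of (1), (2), (4) and (5) implies (0).*

*Proof.* Fix $K$, and let $T$ be a $K$-detour around a block $E$ of large size $s$. We derive a contradiction in each case.

Assume (1). Apply it to $\nu=k[E]$ and $\tau=T$, with $x=y=y_E$, $r=ns$ and $M=2nK$. This gives $s/K\le\mu_M(ns)$, which fails for large $s$.

Assume (2). Apply it to the same $\nu,\tau,x$, with $r=s/3$ and $D=2n3^nK$. This gives $\delta_D(s/3)\le3^nK$, which fails for large $s$.

For the other two cases put $r=cs/K$ and $\Delta=B_{y_E}(r)$, where $c>0$ is a small structural constant. By (4.2) and Lemma 4.3,
$$\pi\bigl(\operatorname{spt}T\cap N_r(Q)\bigr)\cap\Delta=\emptyset,\qquad\pi_\#T\text{ has multiplicity }k\text{ on }\Delta.\tag{5.10}$$

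Assume (4). Fix a small $\eta$, take $t\in(\eta r,r)$ from Lemma 3.3, and let $V=T\llcorner\{d_Q>t\}$. For large $s$ we have $t>a_0$, so $\partial V=-\langle T,d_Q,t\rangle$. Every filling of $\partial V$ projects to $\pi_\#V$, which has multiplicity $k$ on $\Delta$ by (5.10).

Definition 5.4 applies to $V$ with $p=p_E$, $R=t$, $\rho=2/3$, and with $C,b_1$ determined by $K$ and $\eta$. So for large $s$,
$$(s/K)^n\lesssim\operatorname{Fill}(\partial V)\le C_0t\,\mathbf M(\partial V)\le\frac{C_0Ks^n}{\log(1/\eta)}.$$
This is false if $\eta$ was chosen small in terms of $K$ and $C_0$.

Assume (5). Fix a small $\epsilon$, and apply Definition 5.5 with $T'=k\,\iota[E]$, $p=p_E$, $R=s$ and $b=a_0K$. We get $\partial Y=U+\omega-T'$ with $\mathbf M(\omega)\le\epsilon s^n$ and $\mathbf M(Y)\le2\epsilon s^{n+1}$. Choose a regular $t\in(r/2,r)$ with $\mathbf M(\langle Y,d_Q,t\rangle)\le4\epsilon s^{n+1}/r$. The $n$-cycle $\partial(Y\llcorner\{d_Q\le t\})$ projects to zero, so
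$$\pi_\#T=\pi_\#T'=\pi_\#\bigl((U+\omega)\llcorner\{d_Q\le t\}\bigr)+\pi_\#\langle Y,d_Q,t\rangle.$$
Since $\operatorname{spt}U\subset\operatorname{spt}T$, (5.10) shows that $U$ contributes nothing on $\Delta$. Hence $(s/K)^n\lesssim\epsilon Ks^n$, which is false for small $\epsilon$. ∎

### 5.3. Rigidity and divergence

Condition (0) will be used only through the following lower bound on mass.

**Lemma 5.11.** *Assume (0). There is a structural $\theta>0$ such that the following holds for each $K\ge1$ and all large $s$. Let $E$ be a block of size $s$, let $\nu$ be a cubical $n$-chain, and let $\partial T=\iota\partial\nu$ with $\mathbf M(T)+\mathbf M(\nu)\le Ks^n$. Then for every integer $k\ne0$,*
$$\|T\|(O_E)+\|\nu-k[E]\|(E)\ge\theta s^n.$$

*Proof.* Suppose the inequality fails, where $\theta\le1$ is chosen below. Then $|k|\le K+1$. By (5.7), the chain $T_1=T-\iota(\nu-k[E])$ satisfies
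$$\partial T_1=k\,\iota\partial[E],\qquad\mathbf M(T_1)\lesssim Ks^n,\qquad\|T_1\|(O_E)\le a_0\theta s^n.$$
We turn $T_1$ into a detour by cutting it along two spheres about $p=p_E$.

Suppose that $\partial T_1$ either lies in $B_p(r)$ or misses $B_p(2r)$. By (3.1), there is a regular $t\in(r,2r)$ for which the cycle $\langle T_1,d_p,t\rangle$ has mass at most $\|T_1\|(B_p(2r))/r$. By $(\mathrm{CI}_{n-1})$, a minimal filling $F$ of this cycle has mass at most $4c_0\|T_1\|(B_p(2r))$. So Theorem 3.2 gives a structural $\theta_0>0$ such that
$$\|T_1\|(B_p(2r))\le\theta_0r^n\quad\Longrightarrow\quad\operatorname{spt}F\subset\{r/2<d_p<3r\}.$$

This applies to $r_1=s/(8L)$ if we take $\theta\le\theta_0(8L)^{-n}/a_0$. It also applies to $r_2=\Lambda s$ for a sufficiently large $\Lambda=\Lambda(K)$. With the resulting $t_i$ and $F_i$, the chain
$$T_1\llcorner\{t_1<d_p\le t_2\}+F_1-F_2$$
is a $K'$-detour around $E$, where $K'$ depends only on $K$ and structural constants. By (0), this is impossible for large $s$. ∎

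**Proposition 5.12.** *Condition (0) implies (1) and (2).*

*Proof.* Let $\partial\tau=\iota\partial\nu$, and let $y\in\operatorname{spt}\nu$ satisfy $d(y,\operatorname{spt}\partial\nu)>b_0$. By Lemma 4.3, $\pi_\#\tau=\nu$ near $y$. In particular $\tau\ne0$.

**Claim.** For each $K\ge1$ and all large $r$, the bounds $\mathbf M(\tau)\le Kr^n$ and $\mathbf M(\partial\nu)\le Kr^{n-1}$ imply $d(\Phi(y),\operatorname{spt}\tau)\le r$.

Suppose not. Then $\partial\tau$ lies in $N_{a_0}(Q)\setminus B_{\Phi(y)}(r)$. By (4.2), its projection misses $B_y(cr)$ for a structural $c>0$. So $\pi_\#\tau$ has a constant multiplicity $k$ on this ball, and $k\ne0$ because $y\in\operatorname{spt}\nu$.

Choose a block $E\subset B_y(cr)$ of size $s\gtrsim r$ with $O_E\subset B_{\Phi(y)}(r)$. Lemma 4.3 gives $\mathbf M(\nu)\lesssim Kr^n$, so Lemma 5.11 applies and yields
$$\theta s^n\le\|\nu-k[E]\|(E)\le\mathbf M(h\partial\nu)\lesssim Kr^{n-1}.$$
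This bounds $r$, and the claim follows.

For (1), take $b=b_0$. For each $\epsilon\in(0,1)$, the claim with radius $\epsilon r$ gives $d(\Phi(y),\operatorname{spt}\tau)\le\epsilon r$ once $r$ is large in terms of $M$ and $\epsilon$. For every $r$ this distance is at most $(M+L)r+A$, since $\tau\ne0$. Together these bounds define a sublinear $\mu_M$.

For (2), take $y=x$ and radius $r/(2LD)$. For each $N$, the claim rules out $\mathbf M(\tau)\le Nr^n$ once $r$ is large in terms of $N$ and $D$. This defines $\delta_D$. ∎

## 6. The neck inequality

The next result is the main step. Unlike Definition 5.4, it involves no base point and no bound on the diameter or the boundary mass.

**Proposition 6.1.** *Assume (0) and $(\mathrm{SCI}_{n-1})$. There is a structural $C_0$ such that the following holds for each $K\ge1$ and all large $t$. If $\tau\in\mathbf I_n(X)$ satisfies*
$$\mathbf M(\tau)\le Kt^n,\qquad\operatorname{spt}\tau\subset\{d_Q\ge t\},\qquad\operatorname{spt}\partial\tau\subset N_{2t}(Q),$$
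*then $\operatorname{Fill}(\partial\tau)\le C_0t\,\mathbf M(\partial\tau)$.*

*Proof.* We may assume $t\,\mathbf M(\partial\tau)\le\mathbf M(\tau)$, since otherwise $\tau$ itself is a suitable filling.

*The upper level.* Let $s$ be the largest power of $2$ with $s\le t$. Proposition 4.4 gives
$$\partial\tau=\iota\partial\nu+\partial H,\qquad\mathbf M(H)\lesssim t\,\mathbf M(\partial\tau),$$
with $\nu$ an $s$-cubical $n$-chain. As $\iota\nu+H$ fills $\partial\tau$, it suffices to prove $\mathbf M(\nu)\lesssim\mathbf M(H)$. We may assume $\nu\ne0$, so that $\mathbf M(\nu)\ge s^n$. The chain $T=\tau-H$ has boundary $\iota\partial\nu$ and mass $\lesssim Ks^n$.

*The lower level.* Let $\epsilon\in(0,1)$ be a structural constant, to be fixed below. Lemma 3.3, with a suitable $\eta=\eta(K,\epsilon)$, gives $t'\in(\eta t,t)$ such that $t'\,\mathbf M(\langle T,d_Q,t'\rangle)\le\epsilon s^n$. Put $\tau'=T\llcorner\{d_Q>t'\}$. For large $t$ we have $t'>a_0$, so $\partial\tau'=-\langle T,d_Q,t'\rangle$.

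Let $s'$ be the largest power of $2$ with $s'\le t'$. It divides $s$. Proposition 4.4 now gives
$$\partial\tau'=\iota\partial\nu'+\partial H',\qquad\mathbf M(H')\lesssim\epsilon s^n,$$
with $\nu'$ an $s'$-cubical $n$-chain. The chain $T'=\tau'-H'$ has boundary $\iota\partial\nu'$. By Lemma 4.3,
$$\mathbf M(T')+\mathbf M(\nu')\lesssim Ks^n\lesssim K\eta^{-n}(s')^n.$$

*The support of $\nu'$ is small.* Let $E$ be a cube of the $s'$-cubulation on which $\nu'$ has multiplicity $k\ne0$. Its core lies in $\{d_Q<t'\}$ and therefore misses $\tau'$. For large $t$, Lemma 5.11 gives
$$\theta(s')^n\le\|T'\|(O_E)=\|H'\|(O_E).$$
The cores are disjoint, so
$$\operatorname{vol}(\operatorname{spt}\nu')\le\mathbf M(H')/\theta\lesssim\epsilon s^n.$$
We take $\epsilon$ so small that this volume is at most $s^n/2$.

*Comparison.* The chain $\nu'$ now vanishes on at least half of each $s$-cube of $\nu$, so $\mathbf M(\nu)\le2\mathbf M(\nu-\nu')$. The difference $\nu-\nu'$ is $s'$-cubical. Since $\tau$ misses $\{d_Q\le t'\}$, the cycle $\iota\partial(\nu-\nu')$ is filled by
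$$T-T'=H'-H\llcorner\{d_Q\le t'\}.$$
Lemma 4.3 and $s^n\le\mathbf M(\nu)$ give
$$\mathbf M(\nu)\lesssim\mathbf M(H)+\mathbf M(H')\lesssim\mathbf M(H)+\epsilon\,\mathbf M(\nu).$$
The implied constants do not depend on $K$, $\eta$ or $\epsilon$. For a small structural $\epsilon$ the last term can be absorbed, and the proposition follows. ∎

## 7. Contraction, pieces and the main theorem

The first two lemmas hold for every $A_1$ as in Definition 4.5, and in any unit of length.

**Lemma 7.1.** *Under $(\mathrm{SCI}_{n-1})$, condition (0) implies (3).*

*Proof.* Let $\tau,\sigma,\alpha$ be as in Definition 5.3. Fix a small $\eta$ and let $R$ be large. Since $\sigma$ lies in $N_{2b_1R}(Q)$, Definition 4.5 gives
$$\mathbf M(\alpha)\le m(\sigma)\le2A_1b_1R\,\mathbf M(\sigma).$$
Apply Lemma 3.3 to $\alpha$ to get $t\in(\eta\rho R,\rho R)$. We may assume $t>2A_1$. Put $\sigma_t=\langle\alpha,d_Q,t\rangle$, $\alpha_-=\alpha\llcorner\{d_Q\le t\}$ and $\alpha_+=\alpha-\alpha_-$. Then
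$$\partial\alpha_+=\sigma-\sigma_t,\qquad\partial\alpha-\sigma=\partial\alpha_--\sigma_t.$$

Write $\sigma_t=\iota P+\partial H$ as in Definition 4.5. The chain $\alpha_++H$ competes in the definition of $m(\sigma)$, so
$$\mathbf M(\alpha_-)\le\mathbf M(H)\le A_1t\,\mathbf M(\sigma_t).$$
The chain $\tau-\alpha_+$ fills $\sigma_t$, lies in $\{d_Q\ge t\}$, and has mass at most $C(1+2A_1b_1)(\eta\rho)^{-n}t^n$. So Proposition 6.1 gives $\operatorname{Fill}(\sigma_t)\le C_0t\,\mathbf M(\sigma_t)$. Altogether,
$$\operatorname{Fill}(\partial\alpha-\sigma)\le(A_1+C_0)\,t\,\mathbf M(\sigma_t)\le\frac{2A_1b_1(A_1+C_0)}{\log(1/\eta)}\,R\,\mathbf M(\sigma).$$
It remains to choose $\eta$ so that the fraction is at most $\epsilon$. ∎

**Lemma 7.2.** *Condition (3) implies (4).*

*Proof.* Let $\tau$ and $\sigma\ne0$ be as in Definition 5.4, with $R$ large. In particular $\rho R>2A_1$. They satisfy the hypotheses of Definition 5.3 with $2b_1$ in place of $b_1$, and $m(\sigma)\le2A_1\rho R\,\mathbf M(\sigma)$. If $\alpha$ is admissible, then (3) with $\epsilon=\rho$ gives
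$$\operatorname{Fill}(\sigma)\le\mathbf M(\alpha)+\operatorname{Fill}(\partial\alpha-\sigma)\le(2A_1+1)\rho R\,\mathbf M(\sigma).$$

This bound is immediate if $\operatorname{Fill}(\sigma)\le m(\sigma)$. Otherwise we construct an admissible chain. Choose a competitor $\beta$ for $m(\sigma)$ with
$$\mathbf M(\beta)<\min\{\operatorname{Fill}(\sigma),\ m(\sigma)+\kappa(A_1/4)^n\}.$$
We may take $\beta$ to be a minimal filling of its boundary. Its support contains a point $q$ with $d_Q(q)=3A_1/2$, since otherwise $\beta\llcorner\{d_Q>3A_1/2\}$ would fill $\sigma$.

Let $\alpha=\beta\llcorner\{d_Q>t\}$ for a regular $t\in(7A_1/4,2A_1)$. This discards the ball $B_q(A_1/4)$, so Theorem 3.2 gives $\mathbf M(\alpha)\le m(\sigma)$. The same density bound and the finiteness of $\mathbf M(\beta)$ show that $\operatorname{spt}\alpha$ is bounded. Thus $\alpha$ is admissible. ∎

**Lemma 7.3.** *Under $(\mathrm{SCI}_n)$, condition (0) implies (5), for every $a>0$.*

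*Proof.* Let $T,T'$ be as in Definition 5.5, and fix a small $\delta>0$. Lemma 3.3, with a suitable $\eta=\eta(b,\delta)$, gives $t\in(\eta\delta R,\delta R)$ such that $t\,\mathbf M(\langle T,d_Q,t\rangle)\le(\delta R)^n$. Put $U=T\llcorner\{d_Q\le t\}$ and $V=T-U$.

For large $R$ we have $t>a$, so $\partial V=-\langle T,d_Q,t\rangle$. Since $\mathbf M(V)\le b(\eta\delta)^{-n}t^n$, Proposition 6.1 gives
$$\operatorname{Fill}(\partial V)\le C_0(\delta R)^n.$$
By Theorem 3.2, a minimal filling $\omega$ of $\partial V$ lies within distance $\lesssim\delta R$ of $Q$. So does the $n$-cycle $U+\omega-T'$, and its mass is at most $2bR^n$ because $\mathbf M(\omega)\le\mathbf M(V)$.

Apply Proposition 4.4 to this cycle with $s\lesssim\delta R$. Every cubical $n$-cycle in $\mathbb R^n$ is zero, so
$$\operatorname{Fill}(U+\omega-T')\lesssim\delta bR^{n+1}.$$
It remains to choose $\delta$ small in terms of $\epsilon$ and $b$. ∎

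*Proof of Theorem 1.2.* By Lemma 5.9 and Proposition 5.12, each of (1) and (2) is equivalent to (0). This proves (a).

Under $(\mathrm{SCI}_{n-1})$, Corollary 4.6 provides $A_1$. Lemmas 7.1, 7.2 and 5.9 then give $(0)\Rightarrow(3)\Rightarrow(4)\Rightarrow(0)$, which proves (b).

Under $(\mathrm{SCI}_n)$, Lemmas 7.3 and 5.9 give $(0)\Leftrightarrow(5)$, which proves (c).

Every constant and threshold above was chosen from structural constants, the inputs of the condition being proved, and the parameters of the condition being assumed. Returning to the original unit of length adds only a dependence on $A$. This gives the asserted uniformity. ∎
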